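# Wild operators on every Banach space, with prescribed recurrent and escaping sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Augé constructed, on every separable infinite-dimensional Banach space, a compact perturbation of the identity whose recurrent vectors and escaping vectors partition the space into two sets with non-empty interior. We remove separability, as he conjectured, and we determine which sets can occur. Let $Y$ be a closed infinite-dimensional subspace of a Banach space $X$, with $X/Y$ separable. We characterize the pairs of sets, invariant under translation by $Y$, that are the recurrent set and the escaping set of a compact perturbation of the identity. We also characterize the $Y$-invariant functions of the form $x\mapsto\liminf_n\|T^nx-x\|$. On Hilbert space we solve the same problems for arbitrary bounded operators, where the answer is different.

## 1. Introduction

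Spaces are over $\mathbb K=\mathbb R$ or $\mathbb C$, and operators are bounded and linear. For an operator $T$ on a Banach space $X$, define the *return function*
$$\rho_T(x)=\liminf_{n\to\infty}\|T^nx-x\|\in[0,\infty].$$
The sets of recurrent vectors and of escaping vectors are
$$\operatorname{Rec}(T)=\{\rho_T=0\},\qquad A_T=\{\rho_T=\infty\}=\{x:\|T^nx\|\to\infty\}.$$
The operator $T$ is *wild* if these two sets partition $X$ and both have non-empty interior.

### Known results

Prăjitură conjectured that $A_T$ is always empty or dense. Hájek and Smith [HS] disproved this on spaces with a symmetric basis. Given a projection onto a finite-dimensional subspace, they prescribe any closed set of directions in that subspace as the set of escaping directions. In the arXiv version of [HS] they state the expectation that sets of greater topological complexity can also be prescribed.

Augé [A] proved that every separable infinite-dimensional Banach space carries a wild operator $T$ with $T-I$ nuclear. He extended this to spaces with a complemented separable infinite-dimensional subspace and to $\ell^\infty$. He conjectured the same conclusion, with $T-I$ compact, for all infinite-dimensional Banach spaces [A, Remark 3.8].

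The most general realization theorem known to me is due to Tapia-García [T, Theorem 3.1]. I quote it in the form given in [SS, §3.1]. A subset $F$ of a Banach space $V$ is *asymptotically separated* if there are $g_n\in V^*$ with $\liminf|g_n|=0$ on $F$ and $|g_n|\to\infty$ off $F$. Suppose that $X$ is separable and complex, that $P$ is a projection of $X$ onto a subspace $V$ of infinite codimension, and that $F\subset V$ is asymptotically separated. Then some operator $T$ satisfies
$$\operatorname{Rec}(T)=P^{-1}(F),\qquad A_T=P^{-1}(V\setminus F).$$
Tapia-García deduced that both sets can be dense. To apply the theorem one must first construct the functionals $g_n$. Variants of Augé's operator have also been used to solve problems on recurrence in [GLP], [LM] and [SS].

### New results

A *cone* is a set invariant under multiplication by non-zero scalars. It need not be convex. A set is *weakly $F_\sigma$* if it is a countable union of weakly closed sets, and the terms *weakly $G_\delta$* and *weakly $F_{\sigma\delta}$* are understood in the same way. In a separable Banach space, every norm-open set is a countable union of closed balls and hence is weakly $F_\sigma$.

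**Setting.** Throughout, $X$ is a Banach space, $Y\subset X$ is a closed infinite-dimensional subspace such that $V=X/Y$ is separable, and $Q:X\to V$ is the quotient map. The space $X$ need not be separable, and $Y$ need not be complemented.

**Theorem A.** *Let $F,A\subset V$.*

1. *There is an operator $T$ on $X$ with $T-I$ compact and*
$$\operatorname{Rec}(T)=Q^{-1}(F),\qquad A_T=Q^{-1}(A)\tag{1.1}$$
*if and only if $F$ and $A$ are disjoint cones, $0\in F$, $F$ is weakly $G_\delta$, and $A$ is weakly $F_{\sigma\delta}$. In that case $T-I$ can be taken nuclear.*
2. *Let $X$ be a separable Hilbert space. There is an operator $T$ on $X$ satisfying (1.1) if and only if $F$ and $A$ are disjoint cones, $0\in F$, $F$ is norm $G_\delta$, and $A$ is norm $F_{\sigma\delta}$.*

In particular, take $A=V\setminus F$. The partition $Q^{-1}(F),\,Q^{-1}(V\setminus F)$ is realized by a compact perturbation of the identity exactly when $F$ is a weakly $G_\delta$ cone containing $0$. This class includes every non-empty norm-closed cone. It also includes every asymptotically separated set, since such a set equals $\bigcap_k\bigcup_{n\ge k}\{|g_n|<1/k\}$.

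Thus Theorem A contains the realization theorems above and gives the exact topological complexity that can be prescribed. Section 6 exhibits a wild partition whose recurrent part is not asymptotically separated.

Taking $Y$ of codimension two proves Augé's conjecture.

**Corollary B.** *Every infinite-dimensional real or complex Banach space carries a wild operator $T$ with $T-I$ nuclear.*

The constructive part of Theorem A follows from an exact description of return functions. Call $\varphi:V\to[0,\infty]$ *homogeneous* if $\varphi(0)=0$ and $\varphi(\lambda v)=|\lambda|\varphi(v)$ for $\lambda\ne0$. Write $a_n(K)=\inf\{\|K-R\|:\operatorname{rank}R<n\}$ for the approximation numbers of an operator $K$.

**Theorem C.** *Let $\varphi:V\to[0,\infty]$.*

1. *There is $T$ with $T-I$ compact and $\rho_T=\varphi\circ Q$ if and only if $\varphi$ is homogeneous and $\{\varphi>1\}$ is weakly $F_\sigma$.*
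2. *Let $X$ be a separable Hilbert space. There is an operator $T$ with $\rho_T=\varphi\circ Q$ if and only if $\varphi$ is homogeneous and $\{\varphi>1\}$ is norm $F_\sigma$.*

*In both cases one can take $T=e^G$ with $G$ bounded and*
$$\rho_T(x)=\rho_{T^{-1}}(x)=\liminf_{t\in\mathbb R,\ |t|\to\infty}\|e^{tG}x-x\|=\varphi(Qx)\qquad(x\in X).$$
*In case 1, given $\varepsilon>0$ and positive numbers $\alpha_n$, one can also arrange that $T-I$ has nuclear norm at most $\varepsilon$ and that $a_n(T-I)\le\alpha_n$ for all $n$.*

### Method

Section 2 turns any sequence of Euclidean seminorms $p_k$ into an operator whose return function is exactly $\liminf p_k\circ Q$. The use of periodic blocks with rapidly increasing periods comes from [HS] and [A], and the use of slow rotations comes from [A]. We place the blocks in almost Euclidean subspaces of $Y$, and we need no dense biorthogonal system.

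Section 3 characterizes the lower limits of such sequences of seminorms. It is an analogue for seminorms of the classical Hahn–Sierpiński results on sequences of continuous functions (see [S]). Section 4 passes descriptive properties from $X$ to $V$. Section 5 completes the proofs.

## 2. From seminorms to operators

Sections 2 and 3 treat two cases together.

* **Case (w).** The topology $\tau$ is the weak topology of $V$. The class $\mathcal P=\mathcal P_w$ consists of the seminorms $v\mapsto\|Lv\|_2$, where $L:V\to\ell_2^d$ is an operator and $d<\infty$.
* **Case (n).** The space $X$, and hence $V$, is a separable Hilbert space. The topology $\tau$ is the norm topology of $V$. The class $\mathcal P$ consists of the seminorms $v\mapsto\|Lv\|_2$, where $L:V\to\ell_2$ is an operator.

We use two classical theorems, both valid for real and complex scalars.

*Dvoretzky's theorem* (see [M]). Given $d$ and $\gamma>1$, every normed space of sufficiently large dimension has a $d$-dimensional subspace with a Euclidean norm $|\cdot|$ such that $\|w\|\le|w|\le\gamma\|w\|$.

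*The Krein–Krasnosel'skii–Milman theorem* (see [K, Lemma IV.2.3]). If $H$ and $Z$ are finite-dimensional subspaces of a normed space and $\dim H>\dim Z$, then some non-zero $w\in H$ satisfies $\operatorname{dist}(w,Z)=\|w\|$.

Refinements of Dvoretzky's theorem like the next lemma are known (compare [ORS]). We include a proof.

**Lemma 2.1.** *Let $Z\subset Y$ be a finite-dimensional subspace, $d\ge1$ and $\delta>0$. There is a $d$-dimensional subspace $E\subset Y$ with a Euclidean norm $|\cdot|$ such that, for all $z\in Z$ and $w\in E$,*
$$\|w\|\le|w|\le(1+\delta)\|z+w\|,\qquad \|z\|\le(1+\delta)\|z+w\|.$$

*Proof.* Choose finitely many norm-one functionals that norm $Z$ up to the factor $1+\delta$, and let $Y_0$ be their common kernel in $Y$. The last inequality holds for all $w\in Y_0$. In particular $Y_0\cap Z=\{0\}$, so $\|w\|'=\operatorname{dist}(w,Z)$ is a norm on the infinite-dimensional space $Y_0$.

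Put $\gamma=\sqrt{1+\delta}$. Apply Dvoretzky's theorem first to $\|\cdot\|$ and then, inside the resulting subspace, to $\|\cdot\|'$. We obtain $H\subset Y_0$ of dimension $d+\dim Z$ and Euclidean norms $|\cdot|$, $|\cdot|'$ on $H$ with
$$\|w\|\le|w|\le\gamma\|w\|,\qquad \|w\|'\le|w|'\le\gamma\|w\|'.$$
Diagonalize the form $(|\cdot|')^2$ with respect to $|\cdot|^2$. Let $H_-$ be the span of the eigenvectors with eigenvalue less than $\gamma^{-2}$. For $0\neq w\in H_-$ we have
$$\|w\|'\le|w|'<|w|/\gamma\le\|w\|.$$
The Krein–Krasnosel'skii–Milman theorem gives $\dim H_-\le\dim Z$. So the span of the remaining eigenvectors contains a $d$-dimensional subspace $E$. For $w\in E$ and $z\in Z$,
$$|w|\le\gamma|w|'\le\gamma^2\|w\|'\le(1+\delta)\|z+w\|.\qquad\square$$

**Proposition 2.2.** *In either case, let $(p_k)_{k\ge1}$ be a sequence in $\mathcal P$. There is an operator $G$ on $X$ such that $T=e^G$ satisfies*
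$$\rho_T(x)=\rho_{T^{-1}}(x)=\liminf_{|t|\to\infty}\|e^{tG}x-x\|=\liminf_{k\to\infty}p_k(Qx)\qquad(x\in X).$$
*In case (w), given $\varepsilon>0$ and positive numbers $\alpha_n$, we can arrange that $T-I$ has nuclear norm at most $\varepsilon$ and that $a_n(T-I)\le\alpha_n$ for all $n$.*

*Proof.* **Step 1: the blocks.** We first construct subspaces $E_k\subset Y$ with Hilbert norms $|\cdot|\ge\|\cdot\|$, operators $P_k,L_k:X\to E_k$, and positive numbers $\beta_k\to1$ with the following properties:

* $P_k$ is the identity on $E_k$ and vanishes on $E_j$ for $j\ne k$;
* $|P_ky|\le\beta_k\|y\|$ for all $y$ in the closed span $M$ of the spaces $E_j$;
* $L_k$ vanishes on $Y$, and $|L_kx|=p_k(Qx)$.

In case (n), take mutually orthogonal infinite-dimensional closed subspaces $E_k$ of $Y$, with the orthogonal projections $P_k$ and $\beta_k=1$.

In case (w), represent $p_k$ by an operator into $\ell_2^{d_k}$, where $d_k\ge2$ is even. Choose $E_k$ by Lemma 2.1, with $Z=E_1+\dots+E_{k-1}$, $d=d_k$ and $\delta=2^{-k}$. For $w_j\in E_j$ and $n\ge k$, the lemma gives
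$$|w_k|\le(1+2^{-k})\|w_1+\dots+w_k\|\le\beta_k\|w_1+\dots+w_n\|,\qquad \beta_k=\prod_{j\ge k}(1+2^{-j}).$$
So the $k$-th coordinate map is well defined and extends to $M$ with norm at most $\beta_k$. It has finite rank, so by the Hahn–Banach theorem it extends to an operator $P_k:X\to E_k$. We need no bound on the norm of this extension.

In both cases, $L_k$ is the composition of $Q$, the operator representing $p_k$, and an isometry into $(E_k,|\cdot|)$. The norms $\|P_k\|$, $\|L_k\|$ and $\|W_k\|$ below are computed with $|\cdot|$ on the range.

Choose an isometry $J_k$ of $(E_k,|\cdot|)$ with $J_k^2=-I$. For complex scalars, take multiplication by $i$. For real scalars, $J_k$ exists because $\dim E_k$ is even or infinite. Since $J_k$ is skew-adjoint and $e^{sJ_k}=(\cos s)I+(\sin s)J_k$, we have
$$|(e^{sJ_k}-I)w|=2|\sin(s/2)|\,|w|\qquad(s\in\mathbb R,\ w\in E_k).\tag{2.1}$$

**Step 2: the operator.** Fix numbers $0<\eta_k\le2^{-k}$, to be specified in Step 5. Put $m_0=1$ and $P_0=0$. Inductively choose a positive integer multiple $m_k$ of $m_{k-1}$ so large that
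$$\frac{m_{k-1}}{m_k}\bigl(1+\|P_{k-1}\|\bigr)\le2^{-k},\qquad \pi\frac{m_{k-1}}{m_k}\bigl(\|P_k\|+\|L_k\|\bigr)\le\eta_k .$$
Define
$$\theta_k=\frac{2\pi}{m_{k+1}},\qquad s_k=2\sin\frac{\pi m_k}{m_{k+1}},\qquad W_k=P_k+s_k^{-1}L_k .$$
Since $m_k/m_{k+1}\le1/2$, we have $4m_k/m_{k+1}\le s_k\le2\pi m_k/m_{k+1}$. Therefore
$$\theta_k\|W_k\|\le\frac{\pi(\|P_k\|+\|L_k\|)}{m_k}\le\frac{\eta_k}{m_{k-1}},\tag{2.2}$$
$$\bigl|\,s_k|W_kx|-p_k(Qx)\,\bigr|\le s_k\|P_k\|\,\|x\|\le\pi2^{-k}\|x\|.\tag{2.3}$$

By (2.2), the series $G=\sum_k\theta_kJ_kW_k$ converges in operator norm. The operator $W_k$ maps $X$ into $E_k$. Because $L_k$ vanishes on $Y$, it is the identity on $E_k$ and vanishes on $E_j$ for $j\neq k$. Hence $G^n=\sum_k\theta_k^nJ_k^nW_k$ for $n\ge1$. Summing the exponential series gives
$$e^{tG}-I=\sum_{k\ge1}(e^{t\theta_kJ_k}-I)W_k\qquad(t\in\mathbb R).\tag{2.4}$$
The double series involved converges absolutely, by (2.2) and the boundedness of $(\theta_k)$. By (2.1) and (2.2), the $k$-th term of (2.4) has norm at most $|t|\eta_k/m_{k-1}$.

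**Step 3: the upper bound.** Take $t=\pm m_k$ in (2.4). The terms of index $j<k$ vanish, because $m_{j+1}$ divides $m_k$. The $k$-th term, applied to $x$, has Euclidean norm $s_k|W_kx|$. A term of index $j>k$ has norm at most $m_k\eta_j/m_{j-1}\le2^{-j}$. By (2.3),
$$\|T^{\pm m_k}x-x\|\le p_k(Qx)+(\pi+1)2^{-k}\|x\|.\tag{2.5}$$

**Step 4: the lower bound.** Suppose that
$$m_k-m_{k-1}\le|t|\le m_{k+1}-m_k.\tag{2.6}$$
Put $a=\pi m_k/m_{k+1}$. Then $|t|\theta_k/2$ lies in $[(1-2^{-k})a,\ \pi-a]$. Concavity of the sine on $[0,\pi]$ gives
$$2\sin(|t|\theta_k/2)\ge(1-2^{-k})s_k.$$
By (2.4), the vector $e^{tG}x-x$ belongs to $M$, and its image under $P_k$ is $(e^{t\theta_kJ_k}-I)W_kx$. Using (2.1) and (2.3), we get
$$\|e^{tG}x-x\|\ge\beta_k^{-1}(1-2^{-k})\bigl(p_k(Qx)-\pi2^{-k}\|x\|\bigr).\tag{2.7}$$
The intervals (2.6) are bounded and consecutive, and they cover all large $|t|$. So (2.5) and (2.7) prove the equalities in the proposition, including when the common value is infinite.

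**Step 5: the size of $T-I$ in case (w).** Let $D_0=0$ and $D_k=d_1+\dots+d_k$, and take
$$\eta_k=2^{-k}\min\{1,\ \varepsilon/d_k,\ \alpha_1,\dots,\alpha_{D_k}\}.$$
For $t=1$, the $k$-th term of (2.4) has rank at most $d_k$ and norm at most $\eta_k$. By Auerbach's lemma, its nuclear norm is at most $d_k\eta_k\le2^{-k}\varepsilon$. Finally, if $D_{k-1}<n\le D_k$, then $a_n(T-I)\le\sum_{j\ge k}\eta_j\le\alpha_n$. $\square$

## 3. Lower limits of seminorms

**Proposition 3.1.** *In either case, let $\varphi:V\to[0,\infty]$ be homogeneous, and suppose that $\{\varphi>1\}$ is $F_\sigma$ for $\tau$. Then there is a sequence $(p_n)$ in $\mathcal P$ with $\varphi=\liminf_np_n$ at every point of $V$.*

We may assume $V\neq\{0\}$. The class $\mathcal P$ contains $\mathcal P_w$ and is closed under the operation $p\oplus q=(p^2+q^2)^{1/2}$. The sets $\{q<1\}$ with $q\in\mathcal P$ form a base of $\tau$-neighbourhoods of $0$.

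The first lemma separates a point from a closed set that need not be convex. Related seminorms are used in finite dimensions in [HS].

**Lemma 3.2.** *Let $x\in V$, and let $C\subset V$ be $\tau$-closed and disjoint from $D=\{\lambda x:|\lambda|\le1\}$. Then some $p\in\mathcal P$ satisfies $p\ge1$ on $C$ and $p(x)\le1$.*

*Consequently, if $g:V\to[0,\infty)$ is homogeneous and $\tau$-continuous and $g(x)<a$, then some $p\in\mathcal P$ satisfies $p\ge g$ on $V$ and $p(x)\le a$.*

*Proof.* Since $D$ is compact, there is $q\in\mathcal P$ such that $D+\{q<1\}$ misses $C$. If $x=0$, take $p=q$. Otherwise choose $f\in V^*$ with $f(x)=1$ and put
$$p(y)=\bigl(|f(y)|^2+q(y-f(y)x)^2\bigr)^{1/2}.$$
Then $p\in\mathcal P$ and $p(x)=1$. If $p(y)<1$, then $y\in D+\{q<1\}$, so $y\notin C$.

For the second assertion, apply the first to $x/a$ and $C=\{g\ge1\}$. By homogeneity, $p\ge1$ on $C$ implies $p\ge g$. $\square$

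For a $\tau$-closed set $C$ with $0\notin C$, put
$$u_C(x)=\inf\{p(x):p\in\mathcal P,\ p\ge1\text{ on }C\}.$$
By Lemma 3.2 with $x=0$, there is at least one such $p$. Moreover, $u_C$ is the infimum of a sequence of these seminorms. Indeed, for each rational $r$, the set $\{u_C<r\}$ is the union of the norm-open sets $\{p<r\}$, and by separability countably many of them suffice.

Lemma 3.2 controls infima. To control lower limits, we must also ensure that a given vector is not made small by infinitely many of the chosen seminorms. This is the purpose of the next definition.

Call a non-empty countable indexed family $\mathcal F=(p_i)$ of seminorms *proper* if, for every $x\ne0$ and every $a<\infty$, only finitely many indices $i$ satisfy $p_i(x)\le a$. The pointwise minimum $\min\mathcal F$ then exists. Unions of families are always taken with disjoint index sets. Finite families are proper, and so are finite unions of proper families. We also have:

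> $(*)$ If each $\mathcal F_n$ is proper and $\min\mathcal F_n(x)\to\infty$ for every $x\ne0$, then $\bigcup_n\mathcal F_n$ is proper.

Fix a sequence $(f_j)$ in the unit ball of $V^*$ that separates points, and put
$$N_n=\sum_{j\le n}2^{-j}|f_j|,\qquad N=\lim_nN_n.$$
Then $0<N(x)\le\|x\|$ for $x\ne0$.

Call a homogeneous function $g:V\to[0,\infty)$ *admissible* if it is norm-continuous and, in case (w), also factors through a finite-dimensional quotient of $V$.

**Lemma 3.3.** *In either case, the following hold for every $\varepsilon>0$.*

(a) *If $g$ is admissible, there is a proper family $\mathcal F$ in $\mathcal P$ with*
$$g\le\min\mathcal F\le g+\varepsilon\|\cdot\|.$$

(b) *Let $C$ be $\tau$-closed with $0\notin C$, and let $c>0$. There is a proper family $\mathcal F$ in $\mathcal P$ such that $\min\mathcal F\ge1$ on $C$, and*
$$\min\mathcal F(x)\le cN(x)+\varepsilon\|x\|\quad\text{whenever }u_C(x)<cN(x).$$

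*Proof.* We prove (a) in case (w), then the implication (a)$\Rightarrow$(b) in both cases, and finally (a) in case (n).

**Step 1: (a) in case (w).** Regard $g$ as a function on a finite-dimensional quotient $V_0$ of $V$, which we may take non-zero. Apply Lemma 3.2 in $V_0$. For each unit vector $x\in V_0$ it gives a Euclidean seminorm $p\ge g$ with $p(x)<g(x)+\varepsilon$. This strict inequality persists near $x$. By compactness of the sphere and homogeneity, finitely many such seminorms satisfy (a) on $V_0$. Their pullbacks satisfy (a) on $V$, because the quotient map is contractive.

**Step 2: (a) implies (b) in either case.** Write $u_C=\inf_iq_i$ with $q_i\in\mathcal P$. Put $h_0=0$, and for $n\ge1$ define
$$v_n=\min(q_1,\dots,q_n),\qquad h_n=v_n-\Bigl(c-\frac1n\Bigr)N_n,\qquad g_n=v_n+n^2\bigl(h_n^++h_{n-1}^-\bigr).$$
Here $h^\pm=\max(\pm h,0)$. Each $g_n$ is admissible, and $g_n\ge u_C\ge1$ on $C$. Also $h_n\to u_C-cN$ pointwise. Fix $x\ne0$.

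If $u_C(x)\ge cN(x)$, then $h_n(x)\ge N_n(x)/n$. Hence $g_n(x)\ge nN_n(x)\to\infty$.

If $u_C(x)<cN(x)$, then $h_{n-1}^-(x)$ has a positive limit, so again $g_n(x)\to\infty$. In this situation, let $n\ge1$ be the first index with $h_n(x)\le0$. Then $h_{n-1}(x)\ge0$, so for this index
$$g_n(x)=v_n(x)\le cN(x).$$

By (a), choose proper families $\mathcal F_n$ with $g_n\le\min\mathcal F_n\le g_n+\varepsilon\|\cdot\|$. Their union is proper by $(*)$, and it satisfies (b).

**Step 3: (a) in case (n).** For each $x\ne0$, Lemma 3.2 gives $q\in\mathcal P$ with $q\ge g$ and $q(x)<g(x)+\varepsilon\|x\|$. The strict inequality persists on a closed ball around $x$ that does not contain $0$. By separability, there are closed balls $B_1,B_2,\dots$ with union $V\setminus\{0\}$, and seminorms $q_i\in\mathcal P$, such that
$$q_i\ge g\ \text{ on }V,\qquad q_i\le g+\varepsilon\|\cdot\|\ \text{ on }\Gamma_i:=(\mathbb K\setminus\{0\})B_i .$$

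Closed balls are weakly closed. So the set
$$C_i=i^{-1}(B_1\cup\dots\cup B_{i-1})\qquad(C_1=\emptyset)$$
is weakly closed and omits $0$, and we may use case (w) for it. If $x\ne0$ lies outside $\Gamma_1\cup\dots\cup\Gamma_{i-1}$, then the line $\mathbb Kx$ misses $C_i$. Applying Lemma 3.2 to large multiples of $x$ shows that $u_{C_i}(x)=0$, where $u_{C_i}$ is computed with $\mathcal P_w$.

Steps 1 and 2 have proved (b) in case (w). With $c=\varepsilon$, it gives a proper family $\mathcal R_i$ in $\mathcal P_w$ such that
$$\min\mathcal R_i\ge i\ \text{ on }\bigcup_{j<i}B_j,\qquad \min\mathcal R_i\le2\varepsilon\|\cdot\|\ \text{ off }\bigcup_{j<i}\Gamma_j .$$

The family $\mathcal F_i=(q_i\oplus r)_{r\in\mathcal R_i}$ is proper. If $x\in B_j$, then $\min\mathcal F_i(x)\ge i$ for all $i>j$. So $\mathcal F=\bigcup_i\mathcal F_i$ is proper by $(*)$. All its members dominate $g$.

Given $x\ne0$, let $i$ be the least index with $x\in\Gamma_i$. Then
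$$\min\mathcal F(x)\le q_i(x)+\min\mathcal R_i(x)\le g(x)+3\varepsilon\|x\|.$$
Replacing $\varepsilon$ by $\varepsilon/3$ proves (a) in case (n). Step 2 then gives (b) in case (n). $\square$

*Proof of Proposition 3.1.* Write $\{\varphi>1\}$ as an increasing union of $\tau$-closed sets $C_k$. None of them contains $0$. If $\varphi(x)<a<\infty$, Lemma 3.2 applied to $x/a$ gives $u_{C_k}(x)\le a$. Thus $u_{C_k}\le\varphi$.

Enumerate the positive rationals as $c_1,c_2,\dots$. Let $\mathcal F_k$ be the union of the $k$ families given by Lemma 3.3(b) for $C=C_k$, $\varepsilon=1/k$ and $c=c_1,\dots,c_k$. Each $\mathcal F_k$ is proper. Fix $x\ne0$.

* If $0<a<\varphi(x)$, then $x/a\in C_k$ for all large $k$. Hence $\min\mathcal F_k(x)\ge a$ for all large $k$.
* If $\varphi(x)<c_jN(x)$, then $\min\mathcal F_k(x)\le c_jN(x)+\|x\|/k$ for all $k\ge j$.

Since $N(x)>0$, it follows that $\min\mathcal F_k(x)\to\varphi(x)$.

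Enumerate $\bigcup_k\mathcal F_k$ as a sequence $(p_n)$. Choosing from each $\mathcal F_k$ a member that is minimal at $x$ shows that $\liminf_np_n(x)\le\varphi(x)$.

Conversely, let $a<\varphi(x)$. Only finitely many of the families $\mathcal F_k$ have a member with $p(x)\le a$. By properness, each of them has only finitely many such members. Hence $\liminf_np_n(x)\ge a$. This proves the equality at $x\ne0$. At $x=0$ both sides vanish. $\square$

## 4. Passing to the quotient

If $Y$ is complemented, the next lemma follows by restricting to a complement. In general we use a category argument of the kind familiar from Vaught transforms.

**Lemma 4.1.** *Let $S\subset V$. If $Q^{-1}(S)$ is weakly $F_\sigma$, then so is $S$. The same holds for weakly $F_{\sigma\delta}$.*

*Proof.* Lift a dense sequence in the unit ball of $V$ to a bounded sequence in $X$. Its closed span $X_0$ is separable and satisfies $Q(X_0)=V$. By the open mapping theorem, $V$ is isomorphic to $X_0/(X_0\cap Y)$. Restricting to $X_0$ and renorming $V$, we may therefore assume that $X$ is separable. The dimension of $Y$ plays no role in this proof.

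Below, $B_Y$ is the closed unit ball of $Y$. The closed balls $B(a,r)$ in $X$ have rational radius $r>0$ and centre $a$ in a fixed countable dense set. For $E\subset X$, put
$$E^\Delta=\{v\in V:\ E\cap Q^{-1}(v)\text{ has non-empty norm interior in }Q^{-1}(v)\}.$$

*Claim.* If $E=\bigcup_jC_j$ with each $C_j$ weakly closed, then $E^\Delta$ is weakly $F_\sigma$.

Consider the countably many sets
$$D_{j,a,r}=\{x\in B(a,r):\ x+4rB_Y\subset C_j\}.$$
By Baire's theorem in the fibres of $Q$, their images under $Q$ cover $E^\Delta$. It suffices to show that the weak closure of each $Q(D_{j,a,r})$ is contained in $E^\Delta$.

Let $(x_\alpha)$ be a net in $D_{j,a,r}$ with $Qx_\alpha\to v$ weakly. Passing to a subnet, we may assume that $x_\alpha$ converges weak\* to some $\xi\in X^{**}$, with $\|\xi-a\|\le r$. Since $\|v-Qa\|\le r$, there is $x\in X$ with $Qx=v$ and $\|x-a\|\le2r$.

The element $\xi-x$ annihilates $Y^\perp=Q^*(V^*)$. So it belongs to $Y^{\perp\perp}=Y^{**}$, and its norm is at most $3r$. By Goldstine's theorem, it is the weak\* limit of a net $(y_\beta)$ in $3rB_Y$.

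For any $y\in rB_Y$, the net $x_\alpha-y_\beta+y$, indexed by pairs $(\alpha,\beta)$, lies in $C_j$ and converges weakly to $x+y$. Thus $x+rB_Y\subset C_j$, and so $v\in E^\Delta$. This proves the claim.

Since $S=(Q^{-1}(S))^\Delta$, the first assertion follows.

For the second assertion, write $Q^{-1}(S)=\bigcap_kH_k$ with each $H_k$ weakly $F_\sigma$. We show that
$$S=\bigcap_{k,a,r}\Bigl(\{v:\|v-Qa\|>r/2\}\ \cup\ (H_k\cap B(a,r))^\Delta\Bigr).\tag{4.1}$$
The right side is weakly $F_{\sigma\delta}$ by the claim, so this will finish the proof.

Suppose that $v\in S$ and $\|v-Qa\|\le r/2$. The fibre $Q^{-1}(v)$ is contained in $H_k$ and meets the interior of $B(a,r)$. Hence $v\in(H_k\cap B(a,r))^\Delta$.

Conversely, let $v$ belong to the right side of (4.1). Given $x\in Q^{-1}(v)$ and a rational $r>0$, choose $a$ with $\|x-a\|\le r/2$. Then the relative interior of $H_k$ in the fibre meets $B(a,r)$, and so contains a point within $2r$ of $x$. Thus, for every $k$, this relative interior is dense in the fibre. By Baire's theorem the fibre meets $\bigcap_kH_k$, which means that $v\in S$. $\square$

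## 5. Proofs of the main results

For any operator $T$, the function $\rho_T$ is homogeneous, and
$$\{\rho_T>1\}=\bigcup_{j\ge1}\ \bigcap_{n\ge j}\bigl\{x:\|x\|\le j,\ \|(T^n-I)x\|\ge1+1/j\bigr\}.\tag{5.1}$$
This set is norm $F_\sigma$. If $T-I$ is compact, then every $T^n-I$ is compact, and hence weak-to-norm continuous on bounded sets. In that case the set (5.1) is weakly $F_\sigma$. By homogeneity, the same statements hold for $\{\rho_T>c\}$ whenever $0<c<\infty$.

**Proof of Theorem C.** Sufficiency, together with the additional assertions, follows from Propositions 3.1 and 2.2. Necessity in part 1 follows from (5.1) and Lemma 4.1. Necessity in part 2 follows by restricting (5.1) to the orthogonal complement of $Y$, which $Q$ maps isometrically onto $V$. $\square$

**Proof of Theorem A.** Topological terms refer to the weak topology in part 1 and to the norm topology in part 2.

*Necessity.* The sets $\operatorname{Rec}(T)$ and $A_T$ are disjoint cones, and $0\in\operatorname{Rec}(T)$. By (5.1), the set $X\setminus\operatorname{Rec}(T)=\bigcup_k\{\rho_T>1/k\}$ is $F_\sigma$, and $A_T=\bigcap_k\{\rho_T>k\}$ is $F_{\sigma\delta}$. These properties pass to $V$ by Lemma 4.1 in part 1, and by restriction to the orthogonal complement of $Y$ in part 2.

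*Sufficiency.* We first show that $A$ is a countable intersection of $F_\sigma$ cones. Write $A=\bigcap_kH_k$ with each $H_k$ an $F_\sigma$ set. Let $(f_j)$ be a sequence in $V^*$ that separates points. For $v\ne0$, put $s(v)=v/f_j(v)$, where $j$ is the least index with $f_j(v)\ne0$.

We have $s(\lambda v)=s(v)$ for $\lambda\ne0$. The map $s$ is continuous on each of the closed sets
$$\{f_1=\dots=f_{j-1}=0,\ |f_j|\ge1/l\}\qquad(j,l\ge1),$$
and these sets cover $V\setminus\{0\}$. So $H_k'=\{v\ne0:s(v)\in H_k\}$ is an $F_\sigma$ cone. Since $A$ is a cone omitting $0$, we have $A=\bigcap_kH_k'$.

Put $A_k=(V\setminus F)\cap\bigcap_{j<k}H_j'$. These sets form a decreasing sequence of $F_\sigma$ cones, with $A_1=V\setminus F$ and $\bigcap_kA_k=A$. Define
$$\varphi(v)=\|v\|\cdot\#\{k\ge1:v\in A_k\}.$$
Then $\varphi$ is homogeneous, $\{\varphi=0\}=F$ and $\{\varphi=\infty\}=A$. Moreover,
$$\{\varphi>1\}=\bigcup_k\bigl(A_k\cap\{v:\|v\|>1/k\}\bigr)$$
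is $F_\sigma$. Theorem C provides the required operator. $\square$

**Proof of Corollary B.** Choose linearly independent $f,g\in X^*$ and put $Y=\ker f\cap\ker g$, so that $V\cong\mathbb K^2$. Apply Theorem A(1) to the closed cone $F=\{(a,b):|a|\le|b|\}$ and its complement. We obtain $T$ with $T-I$ nuclear and
$$\operatorname{Rec}(T)=\{|f|\le|g|\},\qquad A_T=\{|f|>|g|\}.$$
These sets partition $X$, and both have non-empty interior. $\square$

## 6. Examples and sharpness

**Compactness restricts the possible partitions.** Let $V=\mathbb K\oplus_2\ell_2$, $Y=\ell_2$ and $X=V\oplus_2Y$. Consider the cones
$$F_1=\{(a,z):\|z\|\le|a|\},\qquad F_2=\{(a,z):\|z\|<|a|\}\cup\{0\}.$$
Both are norm $G_\delta$. By Theorem A(2), each $Q^{-1}(F_i)$ is the recurrent set of a wild operator. Since $F_1$ is norm-closed, the operator for $F_1$ can be a nuclear perturbation of the identity.

The cone $F_2$ is not weakly $G_\delta$. If it were, intersecting its complement with $\{a=1,\ \|z\|\le1\}$ would show that the unit sphere of $\ell_2$ is weakly $F_\sigma$. In the weakly compact unit ball, the sphere and the open ball would then be complementary $F_\sigma$ sets with empty interior. This contradicts Baire's theorem.

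Consequently, $Q^{-1}(F_2)$ is the recurrent set of a wild operator, but of no compact perturbation of the identity. Also $F_2$ is not asymptotically separated.

**Escaping sets of maximal complexity.** Let $X$ be any infinite-dimensional Banach space, and let $f,g\in X^*$ be linearly independent. For every $F_{\sigma\delta}$ set $E\subset\mathbb K$, Theorem A with $F=\{0\}$ gives a nuclear perturbation $T$ of the identity with
$$A_T=\{x:f(x)\ne0,\ g(x)/f(x)\in E\}.$$
Choosing $E$ not to be $G_{\delta\sigma}$ gives an escaping set that is not $G_{\delta\sigma}$. By contrast, $A_T$ is $F_\sigma$ whenever it is the complement of $\operatorname{Rec}(T)$.

**Finite rank is impossible.** Theorem C allows the approximation numbers of $T-I$ to decay as fast as we wish. For a wild operator they cannot vanish. Indeed, if $T-I$ has finite rank, then $T=T_0\oplus I$ with $T_0$ acting on a finite-dimensional space. By the Jordan form, $\operatorname{Rec}(T_0)$ is a linear subspace. Hence so is $\operatorname{Rec}(T)$, and $T$ is not wild.

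**The role of $Y$.** The same finite-dimensional fact shows that Theorem A fails for $V=\mathbb K^2$ whenever $\dim Y<\infty$. Our classification concerns sets and functions invariant under translation by $Y$, and makes no claim about others. It can be read as a classification up to adding an identity summand, since for every operator $T_0$ on $V$, the return function of $T_0\oplus I$ on $V\oplus Y$ is $\rho_{T_0}\circ Q$.
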